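# Gridlock at arbitrarily low density in the high-dimensional Biham–Middleton–Levine model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angel, Holroyd and Martin proved that the Biham–Middleton–Levine traffic model on $\mathbb Z^d$ jams when the density $p$ is close enough to $1$. We prove that it jams whenever $p\ge C(\log d)^{-c}$. Thus every positive density leads to permanent gridlock in all sufficiently high dimensions. At low density the initial configuration contains no infinite blocking path, and we show that the dynamics builds one in time polynomial in $1/p$. We also show that the infinite-dimensional limit of the model has no moving phase.

## 1. Introduction

In the Biham–Middleton–Levine (BML) model [5] on $\mathbb Z^d$, each site is independently vacant with probability $1-p$, or holds a car of type $i$ with probability $p/d$, for $i=1,\dots,d$. At each step congruent to $i$ modulo $d$, every car of type $i$ moves by the unit vector $e_i$ if the site ahead is vacant. A *round* is $d$ steps.

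The model *jams* if almost surely every car moves finitely often and the state of every site is eventually constant. No monotonicity in $p$ is known, so we put
$$p_c(d)=\inf\{q:\text{ the model jams for every }p\in[q,1]\}.$$

**Previous results.** Angel, Holroyd and Martin [2] proved that $p_c(d)<1$ for every $d\ge2$, by finding an infinite blocking path in the initial configuration. Their proof is a perturbation of the case $p=1$. They note that the resulting bound would be very close to $1$, whereas planar simulations jam above $p\approx0.35$. They conjecture a sharp transition at a positive density in the plane, and suggest that many of the planar conjectures extend to higher dimensions.

To our knowledge, [2] is still the best rigorous jamming theorem on $\mathbb Z^d$. Other rigorous results treat the $N\times N$ torus with $O(N)$ cars [3] and a single junction [4]. The physics literature contains arguments for upper bounds on the critical density [7, 9], and three-dimensional simulations suggesting that free flow ends at lower density as the dimension grows [8]. See [11] for a recent account. We know of no earlier bound on $p_c(d)$ that tends to zero.

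**New results.** Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line.

**Theorem 1.** *There is $C$ such that the following hold whenever $0<p\le1$ and $d\ge\exp(Cp^{-C})$.*

1. *The BML model on $\mathbb Z^d$ with density $p$ jams.*
2. *With probability at least $0.99$, a given car makes at most $Cp^{-C}$ moves in total.*

*In particular, $p_c(d)\le C(\log d)^{-c}\to0$ as $d\to\infty$.*

For $p\le1/2$ the initial configuration has no infinite blocking path in any dimension (Remark 5). So Theorem 1 concerns jams that the traffic organizes by itself, which the method of [2] cannot detect.

The first step is to analyse the local limit of the model as $d\to\infty$, a traffic model on a random tree defined in Section 3.

**Theorem 2.** *In the infinite-dimensional model, for every $p\in(0,1]$, the expected total number of moves of a car is at most $Cp^{-4}\log(2/p)$.*

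Thus the conjectured low-density moving phase does not exist in infinite dimension. We do not decide whether $p_c(d)>0$ for any fixed $d\ge 2$. In particular, the planar conjecture remains open.

**Outline.** A site does not serve cars in order of arrival. While it is blocked it collects waiting cars, many of which may be served before a car that came earlier. This amplifies delays, so a long stoppage has probability that decays subexponentially in the total flow. But the queue behind a stoppage grows exponentially in the total flow. Conservation of cars then forces the total flow to be finite (Section 4). The resulting queues contain supercritically many branching blocking paths (Section 5), which we embed in $\mathbb Z^d$ (Section 6).

Blocking paths come from [2]. The use of a limiting tree follows the objective method [1]. Comparing a branching random walk with oriented percolation is a standard device; see [6].

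## 2. Blocking paths

We measure time in rounds. A car of type $i$ has *phase* $\varphi=i/d$ and attempts to move at times $\varphi,\varphi+1,\dots$. We regard phases as points of the circle $\mathbb R/\mathbb Z$, and the phase of a time $t$ is $t\bmod1$. The state at time $t$ includes the moves made at time $t$.

The site just ahead of a car is its *target*, and the car is *waiting for* that site. The *pointer* of a site $z$ at time $t$ is the phase of its occupant, or the phase of $t$ if $z$ is vacant. Order the cars waiting for $z$ by going once around the circle of phases, starting just after the pointer.

**Lemma 3.** *Suppose a car $A$ is waiting for $z$ at time $t$, preceded by $r$ cars.*

1. *$A$ cannot enter $z$ until those $r$ cars have entered and left it.*
2. *Suppose $z$ is vacant at time $t$, no further car starts waiting for $z$ by time $t+1+r$, and each of the $r$ cars leaves $z$ at its first attempt. Then $A$ enters $z$ by time $t+1+r$.*

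*Proof.* A car enters and leaves at times having its own phase. So the pointer advances at unit speed while $z$ is vacant and stands still while $z$ is occupied. A waiting car enters exactly when the moving pointer next reaches its phase. ∎

The cars preceding $A$ are its *rivals*. The *exit* of a rival is the site just beyond $z$ in the rival's direction of travel. At a fixed time, draw a *link* from the site of each car to its target and to the exit of each of its rivals. A *blocking path* is a directed path of links.

**Lemma 4** (after [2]). *No car on an infinite blocking path at time $u$ moves after time $u$. If such a path exists with positive probability, the model jams.*

*Proof.* By Lemma 3, each car on the path can move only strictly after the next one has moved. So none can move first.

By translation invariance, such a path starts at the origin with positive probability. Each coordinate shift is ergodic. Hence almost surely every coordinate line contains permanently stopped cars arbitrarily far away in both directions. So every car stops, and every site is visited by finitely many cars. ∎

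**Remark 5.** At time $0$, the expected number of blocking paths from the origin with $n$ links and all sites occupied is at most $(p+p^2)^n$. Indeed, the path sites and the sites of the rivals used are all distinct. This bound tends to zero for $p\le1/2$.

Also, a power of $1/p$ is necessary in Theorem 1(2). The probability that some other car can reach one of the first $n+1$ sites of a given car within $n$ rounds is at most $(n+1)^2p$.

## 3. The infinite-dimensional model

### The tree

Construct a random rooted tree $\mathcal T$ of sites as follows. The root $o$ receives a *decoration*, consisting of these independent parts:

- with probability $p$, a *resident* car starting at $o$;
- for each $k\ge1$, a Poisson$(p)$ number of *incoming* cars starting $k$ sites behind $o$.

Each car has an independent uniform phase in $(0,1)$. It also has an independent uniform sign $\pm1$, used only in Section 6. Each car has its own *road*, an infinite path that begins at its starting site and contains $o$.

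Every new site on these roads receives an independent decoration, except that the starting site of a car gets no second resident. Continue recursively. The cars in the decoration of $o$ form generation $1$. If a site was created on the road of a car $A$, the cars in its decoration are children of $A$.

Cars move along their roads by the same rule as before. Almost surely all phases are distinct. Lemma 3 and the terminology of Section 2 apply unchanged.

### Computing the dynamics

Fix an integer $u\ge0$. The *track* of a car is the first $u+3$ sites of its road. To *examine* a site is to list the cars whose tracks contain it. These cars are then *found*.

To *follow* a car up to time $t\le u$, go through its attempts in order. For an attempt at time $s$, examine its current target, and recursively follow the other listed cars through their attempts strictly before $s$. This decides whether the attempt succeeds.

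Given also an integer $L\ge1$, a *probe* at a site $v_0$ works as follows. Starting with $k=0$, examine $v_k$ and follow the listed cars up to time $u$. If $k<L$ and $v_k$ is occupied at time $u$, let $v_{k+1}$ be the occupant's target and continue. Otherwise stop and set $\ell=k$.

We call $v_0,\dots,v_\ell$ the *chain*. The *rivals of the chain* are the rivals at time $u$ of the occupants of $v_0,\dots,v_{\ell-1}$. The probe identifies all of them, and their exits lie on their tracks.

**Lemma 6.** *A probe at $o$ terminates almost surely. The expected number of cars it finds is at most*
$$(L+1)(u+3)^{2L+2}\exp\big((u+3)^3\big).$$

*Proof.* A found car of generation $n$ has an ancestral line $A_1,\dots,A_n$ in which the first track contains $o$ and consecutive tracks meet. The expected number of such lines is at most $(u+3)^{2n}$, and their phases are independent and uniform.

Suppose $j=n-L-1>0$. When $A_n$ is first found, the stack of recursive calls runs from a car of generation at most $L+1$ to $A_{n-1}$. Because the roads form a tree, the stack passes through $A_{L+1},\dots,A_{n-1}$ in order. So these $j$ cars have attempts at strictly decreasing times in $(0,u]$. For independent uniform phases, this has probability at most $u^j/j!$.

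Summing over $n$ gives the bound. Only finitely many cars can be involved, and times decrease along the recursion, so it terminates. ∎

The same count applies to following any given car, if $u$ and $L$ are large enough. Hence the dynamics on $\mathcal T$ is almost surely well defined for all time.

### Basic identities

Let $v$ be a site created on the road of $A$, other than the starting site of $A$. The *branch* at $v$ consists of its decoration and all descendants of that decoration. It is an independent copy of $\mathcal T$, and it evolves as if isolated until $A$ enters $v$. The history of a branch will always mean its history in isolation.

For a car in the decoration of a site, its *forward branch* is the branch at the next site of its road.

For $a>-1$, define
$$D(a)=\min\{a+j:\ j\in\{1,2,\dots\},\ o\text{ is vacant at time }a+j\},$$
with $\min\emptyset=\infty$ and $D(\infty)=\infty$. This is the time at which an extra *test car* would enter $o$, if it has the phase of $a$ and waits from time $a$.

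A *tagged car* of phase $\varphi$ enters the successive sites of its road at times
$$a_0=\varphi-1,\qquad a_{k+1}=D_{k+1}(a_k),$$
where the $D_k$ are independent copies of $D$. The negative time $a_0$ is a convention for the starting site. Define a measure on $(-1,\infty)$ by
$$\alpha(E)=p\int_0^1\sum_{k\ge0}\mathbb P_\varphi(a_k\in E)\,d\varphi,
\qquad\text{and put}\qquad \Lambda(t)=\alpha((0,t]).$$
Then $\alpha$ has density at most $p$, and its density on $(-1,0)$ equals $p$. The expected number of moves of a car by time $t$ is $\Lambda(t)/p$.

Consider an incoming car of $o$. By the Mecke formula [12], the rest of the decoration of $o$ is an independent ordinary decoration. So the car moves as a tagged car, and the same holds for a resident. A car starting $k$ sites behind $o$ enters $o$ at time $a_k$, independently of its forward branch. Summing over $k\ge0$ gives, for measurable $F\ge0$,
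$$\mathbb E\sum_{A\text{ ever at }o}F(\text{entry time of }A,\ \text{forward branch of }A)=\int\mathbb E F(b,\mathcal T)\,\alpha(db).\tag{1}$$

An incoming car *arrives* when it starts waiting for $o$, at time $a_{k-1}$. This time depends only on its phase, on $k$, and on the branches behind $o$ on its road. The Poisson marking theorem gives:

**(P)** *The finite arrival times at $o$ form a Poisson process of intensity $\alpha$. The corresponding forward branches are independent copies of $\mathcal T$. All of this is independent of the resident and its forward branch.*

These data determine the history of $o$, since a car entering at time $b$ leaves at the time $D(b)$ computed in its forward branch.

Call a site *held* on an interval if one car occupies it throughout. For $0\le s\le t$, let $h(s,t)$ be the probability that $o$ is held on $[s,t]$. By (1),
$$h(s,t)=\int_{(-1,s]}\mathbb P(D(b)>t)\,\alpha(db).\tag{2}$$
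Exactly one $k$ satisfies $a_k\le t<a_{k+1}$. Therefore
$$h(t,t)=p,\qquad h(s,t)\ge p-\alpha((s,t]).\tag{3}$$

## 4. The total flow is finite

Write $g(t)=h(0,t)$. We bound $g$ from above and from below.

**Lemma 7.** $g(t)\le pe^{-\Lambda(t)}$.

*Proof.* If $o$ is held on $[s,t]$, then $D(s)>t$. So (2) gives $\partial_sh(s,t)\ge\Lambda'(s)h(s,t)$ for almost every $s\in(0,t)$. Integrate, and use $h(t,t)=p$. ∎

Let $t_n$ be the first time $t\ge 0$ with $\Lambda(t)=np/2$, if there is one. By (3),
$$h(t_n,t_{n+1})\ge p/2.\tag{4}$$

**Lemma 8.** *If $n\ge0$, $m\ge1$ and $t_{n+m}$ exists, then*
$$g(t_{n+m})\ge\frac{p^2}{9}\Big(1-e^{-(n+2)p^2/(12m)}\Big)^m g(t_n).$$

*Proof.* Arrivals at $o$ up to time $t_n$ have total intensity $(n+2)p/2$. Choose an arc $I$ of length $1/3$ whose phases carry at least a third of it. Let $I_-$ and $I_+$ be the thirds of the circle before and after $I$. Divide $I$ into consecutive arcs $I_1,\dots,I_m$ carrying equal intensity.

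Consider the following events.

- $E_0$: there is a resident with phase in $I_-$, and the root of its forward branch is held on $[0,t_n]$.
- $E_r$, for $1\le r\le m$: some car $A_r$ with phase in $I_r$ arrives by time $t_n$, and the root of its forward branch is held on $[t_{n+r-1},t_{n+r}]$.

By (P) and (4), these events are independent, with
$$\mathbb P(E_0)=\frac p3\,g(t_n),\qquad \mathbb P(E_r)\ge1-e^{-(n+2)p^2/(12m)}.$$

Suppose they all occur. Add a test car of phase $\varphi\in I_+$, waiting from the start. At time $t_n$ the resident is still at $o$, and $A_1,\dots,A_m$ and the test car are waiting in that order.

Car $A_1$ cannot enter by time $t_n$, so it cannot leave by time $t_{n+1}$. By Lemma 3 and induction, $A_r$ cannot enter by time $t_{n+r-1}$ or leave by time $t_{n+r}$. Hence $D(\varphi-1)>t_{n+m}$.

Finally, (2) gives $g(t)=p\int_0^1\mathbb P(D(\varphi-1)>t)\,d\varphi$. Restrict this integral to $I_+$. ∎

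**Proof of Theorem 2.** Take $m=\lceil4p^{-1}\log(9/p^2)\rceil$, and suppose $t_{Jm}$ exists. Apply Lemma 8 with $n=0,m,\dots,(J-1)m$, starting from $g(0)=p$. Put $\psi(x)=-\log(1-e^{-x})$. Comparison with Lemma 7 gives
$$\frac{Jmp}{2}\le J\log\frac9{p^2}+m\,\psi\Big(\frac{p^2}{6m}\Big)+m\sum_{j\ge1}\psi\Big(\frac{jp^2}{12}\Big).$$

The first term on the right is at most $Jmp/4$. The second is at most $m\log(12m/p^2)\le Cmp^{-2}$. The third is at most $Cmp^{-2}$, because $\psi$ is decreasing and integrable on $(0,\infty)$. Thus $J\le Cp^{-3}$, and
$$\Lambda(\infty)\le Cp^{-3}\log(2/p).\tag{5}$$
Dividing by $p$ proves the theorem. ∎

## 5. Chains have many rivals

Put $M=\lceil8/p\rceil$. This section proves the following.

**Proposition 9.** *There are integers $u,L\le Cp^{-C}$ such that, with probability at least $p/2$, the chain of the probe at $o$ has at least $M$ rivals.*

### Arrivals are spread over the phases

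By (5), we can divide $[0,\infty)$ into $W\le1+2\Lambda(\infty)/p$ intervals of $\alpha$-mass at most $p/2$. By (3), the root of a branch is held on any given one of them with probability at least $p/2$.

So each move of a tagged car is its last in the current interval with conditional probability at least $p/2$. With $B=1+2W/p\le Cp^{-6}$, we obtain
$$\mathbb E_\varphi\big[\#\{j\ge k:a_j<\infty\}\,\big|\,a_0,\dots,a_k\big]\le B.\tag{6}$$
In particular, for every arc $I$,
$$\alpha\{x:\text{the phase of }x\text{ is in }I\}\le B|I|.\tag{7}$$

Let $u\ge1$ be an integer, and let $\alpha_u$ be the restriction of $\alpha$ to $(-1,u]$. For $a,b\in(-1,u]$, let $I(b,a)$ be the open arc running forward from the phase of $b$ to the phase of $a$. Define
$$w(a,b)=\alpha\{x\in(b,u]:\text{the phase of }x\text{ is in }I(b,a)\}.$$
Suppose a site's occupant at time $u$ entered at time $b$. Then the arrivals measured by $w(a,b)$ are rivals of any waiting car with the phase of $a$.

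**Lemma 10.** *There is $\delta\in[cp^C,1]$, independent of $u$, such that*
$$(\alpha_u\otimes\alpha_u)\{w<\delta\}\le\frac1{8B^2}.$$

*Proof.* Set $\eta=1/(16B^4)$, $\gamma=\eta/(2B^2)$ and $\delta=p\gamma\eta/2$. Let $q(b)$ be the probability that a tagged car with the phase of $b$ has some $a_k\in[b,u]$.

For each phase, let $b_0$ be the earliest time of that phase with $q(b_0)<\eta$, if there is one. By (6), the expected number of $a_k$ in $[b_0,u]$ is at most $\eta B$. Hence $\alpha_u\{q<\eta\}\le\eta B$.

Discard the pairs $(a,b)$ for which $q(b)<\eta$, or $|I(b,a)|<\gamma$, or the phase $\varphi\in(0,1)$ of $b$ exceeds $1-\gamma$. By (7), their total mass is at most
$$B^2\eta+2B^2\gamma\le 2B^2\eta=\frac1{8B^2}.$$

Take a remaining pair and $0<r<\gamma$. Run tagged cars of phases $\varphi$ and $\varphi+r$ using the same sequence of branches. Their entry times differ by exactly $r$, unless the root of a branch approached by the first car changes state at a phase in $[\varphi,\varphi+\gamma]$. By (1), (6) and (7), that has probability at most
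$$\sum_{k\ge0}\mathbb P_\varphi(a_k<\infty)\,B\gamma\le B^2\gamma=\eta/2.$$

Since $u$ is an integer and $\varphi+r<1$, adding $r$ to an entry time in $[b,u]$ gives a time in $(b,u]$. So the second car has an entry time in $(b,u]$ with probability at least $\eta/2$. Integrating over $r$ gives $w(a,b)\ge p\gamma\eta/2=\delta$. ∎

### Conditioning on the chain

For $k<\ell$, let $b_k$ be the entry time of the car occupying $v_k$ at time $u$. Let $\mathcal G$ be generated by the histories of $v_0,\dots,v_\ell$ up to time $u$, meaning the entry and departure times of their occupants. Arrivals at $v_k$ refer to the incoming cars in the decoration of $v_k$.

**Lemma 11.**

1. *For measurable $E$, $\ \mathbb P(\ell=L,\ (b_0,\dots,b_{L-1})\in E)\le\alpha_u^{\otimes L}(E)$.*
2. *Given $\mathcal G$, the arrivals at $v_k$ in $(b_k,u]$, for $k<\ell$, are independent Poisson processes of intensity $\alpha$.*
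3. *Condition on $\mathcal G$ and on all arrival times up to $u$ at $v_0,\dots,v_\ell$. The later arrivals at these sites are independent Poisson processes of intensity $\alpha$. Independently of them, the forward branches of their incoming cars still waiting at time $u$ are independent copies of $\mathcal T$.*

*Proof.* The occupant of $o$ at time $u$ has not entered $v_1$. So its forward branch has evolved in isolation, and $v_1,v_2,\dots$ is the chain of that branch. Part 1 follows from (1) by induction.

The history of $o$ up to time $u$ depends on this branch only through the history of its root up to time $u$. Given these two histories and the arrival times at $o$, the branch therefore has the law of $\mathcal T$ conditioned on the history of its root. By induction, it suffices to prove parts 2 and 3 at $o$, conditioning also on the occupant's forward branch.

For part 2, reveal the resident with its forward branch, and then reveal the marked process in (P) in order of arrival. The entry time $b$ of the $j$th occupant is a stopping time. Its forward branch is known at time $b$, and hence so is the event that it is the occupant at time $u$. On that event, the whole history of $o$ up to time $u$ is known at time $b$. Apply the strong Markov property and sum over $j$.

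For part 3, the history of $o$ up to time $u$ can be computed without inspecting later arrivals, or the forward branches of cars that have not yet entered. Apply (P). ∎

### Proof of Proposition 9

**Densities near $1$.** Take $u=0$ and $p=1$. The numbers of rivals waiting for $v_1,v_3,\dots$ are independent and identically distributed, and are nonzero with positive probability. So for some absolute $L$, there are at least nine rivals with probability at least $3/4$. By continuity in $p$, the proposition holds for $p>p_1$, for some absolute $p_1\in(8/9,1)$.

From now on assume $p\le p_1$, and set $L=4\lceil4M/\delta\rceil\le Cp^{-C}$.

**Long chains.** Let $u\ge1$ be any integer. On $\{\ell=L\}$, call the pair $(b_{2j},b_{2j+1})$ *bad* if $w(b_{2j},b_{2j+1})<\delta$. By Lemmas 10 and 11(1), the probability that $\ell=L$ and at least $L/4$ of the $L/2$ pairs are bad is at most
$$2^{L/2}\,(8B^2)^{-L/4}\,(B^2)^{L/4}=2^{-L/4}\le e^{-M}.$$

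If fewer pairs are bad, Lemma 11(2) shows that the number of rivals conditionally dominates a Poisson variable of mean $L\delta/4\ge4M$. Such a variable is less than $M$ with probability at most $2^Me^{-2M}\le e^{-M}$. Thus
$$\mathbb P(\ell=L,\ \text{fewer than }M\text{ rivals})\le2e^{-M}\le p/4.\tag{8}$$

**Short chains.** Put $K=L+M$ and $\varepsilon=c_0p/L$, where $c_0$ is a small absolute constant. The total mass of $\alpha$ is at most $B$. So some positive multiple $u$ of $K$, with $u\le K\lceil B/\varepsilon\rceil\le Cp^{-C}$, satisfies
$$\alpha((u,u+K])\le\varepsilon.$$
Fix this $u$. Let $E$ be the event that $1\le\ell<L$ and the chain has fewer than $M$ rivals. Let $E'$ be the event that

- there is no arrival at $v_1,\dots,v_\ell$ in $(u,u+K]$, and
- the root of each rival's forward branch is vacant throughout $[u,u+K]$.

By Lemma 11(3), (1) and (3),
$$\mathbb P(E'\mid E)\ge e^{-L\varepsilon}(1-p-\varepsilon)^M\ge c_1.$$
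Here $c_1>0$ does not depend on $c_0\le(1-p_1)/2$, because $p\le p_1$ and $M\le9/p$.

On $E\cap E'$, the site $v_\ell$ is vacant at time $u$. Apply Lemma 3(2) successively at $v_\ell,v_{\ell-1},\dots,v_1$. It shows that the occupant of $o$ leaves by time $u+\ell+M\le u+K$. Hence
$$c_1\mathbb P(E)\le p-h(u,u+K)\le\varepsilon.$$
So $\mathbb P(E)\le p/4$ if $c_0$ is small enough. Since $\mathbb P(\ell\ge1)=p$, this and (8) prove the proposition. ∎

## 6. Proof of Theorem 1

Fix $u$ and $L$ from Proposition 9.

The percolation probability of independent oriented site percolation on $\mathbb Z_{\ge0}^2$ tends to $1$ as its parameter tends to $1$ [10]. Fix an absolute $\theta\in(0,0.005]$ such that, at parameter $1-\theta$, an infinite open path starts at the origin with probability at least $0.995$.

### A branching random walk on the tree

If a probe's chain has at least $M$ rivals, its *offspring* are the exits of the first $M$, taken in chain order and then in waiting order. Otherwise it has no offspring. Each offspring is reached from the probed site by a blocking path at time $u$.

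The probe examines no site in the branch at an offspring. Indeed, the first such site would have to be the exit itself, examined as the target of its rival. But the rival has not advanced that far by time $u$.

These branches are therefore independent copies of $\mathcal T$, given the probe's findings. We may probe each of them, ignoring the rival that led to it. Iterating gives a Galton–Watson process $(Z_n)$. Each individual has $M$ children with probability $\rho\ge p/2$, and none otherwise. The mean is $\mu=M\rho\ge4$.

Give the root position $(0,0)\in\mathbb Z^2$, and let a step along a car's road add $(1,\text{its sign})$. An offspring is at most $L+1$ steps from its parent. So generation $n$ lies in a fixed set of at most $10n^2L^2$ positions.

Probes do not depend on the signs. Hence the second coordinate of each individual other than the root is a nonempty sum of independent signs, and is nonzero with probability at least $1/2$.

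Choose $n=O(\log(2L))$ with $4^n\ge40n^2L^2$. Then some position $(H,V)$ with $H,V>0$ receives at least two individuals of generation $n$ on average. By symmetry, so does $(H,-V)$.

We use two kinds of experiment, called *stages*.

**An ordinary stage** runs $n$ generations from each of $N=\lceil16M^n/\theta\rceil$ independent roots. It succeeds if the last generation has at least $N$ individuals at each of $(H,V)$ and $(H,-V)$. One root contributes at most $M^n$ individuals. So Chebyshev's inequality bounds the failure probability by $4M^n/N\le\theta/4$.

**The initial stage** runs $n_0$ generations from each of $N_0=\lceil16p^{-1}\log(4/\theta)\rceil$ independent roots. Here $n_0=O(\log(NL))$ is chosen so that $4^{n_0}\ge20Nn_0^2L^2$. The stage succeeds if some root has $N$ last-generation descendants at one position. The Galton–Watson variance formula gives
$$\frac{\mathbb EZ_{n_0}^2}{(\mathbb EZ_{n_0})^2}\le1+\frac{M^2\rho}{\mu(\mu-1)}\le\frac4p.$$
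By the Paley–Zygmund inequality, $Z_{n_0}\ge4^{n_0}/2$ with probability at least $p/16$. By the pigeonhole principle, one such root suffices. So this stage also fails with probability at most $\theta/4$.

Each stage uses at most $\exp(C\log^3(2/p))$ probes. By Lemma 6 and Markov's inequality, there is $Q\le\exp(Cp^{-C})$ such that it finds more than $Q$ cars with probability at most $\theta/4$. We stop a stage, and declare failure, as soon as this happens. Each stage still succeeds with probability at least $1-\theta/2$.

A stage *touches* its starting sites and the tracks of the cars it finds. Put
$$S=(Q+1+N+N_0)(u+3)\le\exp(Cp^{-C}).$$
A stage touches at most $S$ sites, each within distance $S$ of the starting site from which it descends.

### The exploration on the lattice

Distances in $\mathbb Z^d$ are $\ell^1$ distances. Define positions by
$$\Phi(x)=\Big(\sum_ix_i,\ \sum_i(-1)^ix_i\Big).$$

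To examine $x$, we reveal its initial state. We then ask, for each type $i$ and each $1\le k\le u+2$, whether $x-ke_i$ initially holds a car of type $i$. The questions are asked one at a time, and we ask no more once a stage is stopped. Probes and stages are otherwise defined as before, with positions measured relative to the starting site.

Condition on the origin holding a car of type $i_0$, and count this car as already found. Run the initial stage from the sites
$$j(u+3)e_{i_0},\qquad 1\le j\le N_0.\tag{9}$$
If it succeeds, it gives $N$ sites with a common position $P$. Assign them to the vertex $(0,0)$ of $\mathbb Z_{\ge0}^2$.

In general, sites assigned to a vertex $(r,s)$ will have position
$$P+r(H,V)+s(H,-V).$$
Process the vertices that have been assigned sites, once each, in order of increasing $r+s$. At each, run an ordinary stage from its sites. On success, assign $N$ of the resulting sites to each of $(r+1,s)$ and $(r,s+1)$, unless that vertex already has sites.

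Call a site a *tip* if it is waiting to be used as the starting site of a stage. Call two sites *aligned* if they differ in at most one coordinate, by at most $u+2$. Any two sites of a track are aligned. Between stages we maintain two properties, which hold at the outset.

**(I1)** No two tips are aligned.

**(I2)** No tip has been examined. No found car has a tip on its track, except the rival whose exit that tip is.

At the start of a stage, call a site *old* if it is a tip, has been touched earlier, or lies on the track of the car from the origin. Distinct vertices have distinct positions, and each coordinate of $\Phi$ is $1$-Lipschitz. So only $O(S^2)$ stages contribute old sites within distance $3S$ of a given site. There are therefore at most $CS^3$ old sites within that distance.

Call a type $i$ *forbidden* if $z_i\ne y_i$ for some starting site $y$ of the stage and some old site $z$ within distance $3S$ of $y$. At most $CS^5$ types are forbidden.

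We add one more stopping rule. The stage stops and fails as soon as it finds a new car whose type is forbidden, or equals that of another car newly found in this stage.

**Lemma 12.** *Until it stops, a stage explores a forest. That is, when a site is first examined, the only previously found car on its list is the one that led to that site, if any. Whatever the outcome of the stage, (I1) and (I2) are preserved.*

*Proof.* A site descending from a starting site $y$ has the form
$$x=y+\sum_j m_je_{i_j},\qquad m_j\ne0,\tag{10}$$
where the $i_j$ are the types of the cars leading to it. These types are distinct and not forbidden.

Different sites of the abstract tree below $y$ give different expressions (10), and hence different lattice sites. Two starting sites either differ in a forbidden coordinate or are more than $3S$ apart, so their descendants are distinct. If $x\ne y$, then $x$ is not old, since nearby old sites agree with $y$ in all coordinates that are not forbidden. Together with (I2), this proves the first assertion.

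Next, $x$ is not aligned with any tip $z\ne y$. For $x=y$ this is (I1), and it is clear if $z$ is more than $3S$ from $y$. In the remaining case, $x$ and $z$ differ both in a forbidden coordinate and in one that is not forbidden.

Every car found in the stage has an examined site $x$ on its track. This includes a car that stops the stage. So no such track contains a tip reserved for another stage, and no such tip is examined.

Finally, consider the new tips produced by a successful stage. They satisfy (I2), as they do on the tree. We have shown that they are not aligned with the other tips. Two new tips whose starting sites are more than $3S$ apart are themselves more than $S$ apart. Otherwise, by (10), they differ in the directions of both of their rivals. This proves (I1). ∎

The only car a probe ignores is the rival leading to its starting site. That rival is known not to reach the site by time $u$. So the probes compute the true configuration at time $u$, and the links they find are links of the BML model.

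**Lemma 13.** *If $d\ge CS^7$, each lattice stage succeeds with conditional probability at least $1-\theta$, given all earlier answers.*

*Proof.* Given the answers so far, the initial states of different sites are independent. Each is conditioned only on the answers about that site.

Consider the first examination of a site $x$. At most $CS^3$ sites within distance $2(u+2)$ of $x$ are old or have been touched in this stage. Call one of the $d(u+2)$ questions *exceptional* if the track of the car it asks about contains such a site other than $x$. There are at most $CS^4$ exceptional questions.

At a queried site whose state is still unknown, earlier answers have excluded $r\le CS^3$ types. Every remaining type has conditional probability
$$\frac{p/d}{1-pr/d}=\frac pd\big(1+O(S^3/d)\big).$$
This applies to every question that is not exceptional. An exceptional question reveals a new car with probability at most $2/d$.

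If $x$ is the starting site of the car that led to it, it has no new resident, just as on the tree. Otherwise its state is within total variation distance $CS^3/d$ of the original law.

A Bernoulli$(\lambda)$ variable is within total variation distance $\lambda^2$ of a Poisson$(\lambda)$ variable. So the list of new cars is within distance $CS^4/d$ of the following list:

- a resident of uniform type with probability $p$, where one is allowed;
- independent Poisson$(p/d)$ numbers of cars for each type and each distance $1,\dots,u+2$.

Put $d'=\lfloor d/2\rfloor$. Give a tree car of phase $\varphi$ the label $j=\lceil d'\varphi\rceil$, and the type $i\in\{2j-1,2j\}$ for which $(-1)^i$ is its sign. This type is uniform on $\{1,\dots,2d'\}$.

A stage examines at most $S$ sites. We can therefore couple the lattice stage with a tree stage so that their lists agree until one of them stops, except with probability $CS^5/d$, as long as all labels are distinct.

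Each examination on the tree finds on average at most $S$ cars, with fresh uniform types. So the probability of finding a forbidden type or a repeated label is at most $CS^7/d$.

Outside these events, Lemma 12 shows that both stages explore the same forest, with phases in the same order and with the same relative positions. They therefore have the same outcome. The lattice stage succeeds with probability at least $1-\theta/2-CS^7/d\ge1-\theta$. ∎

### Conclusion

The condition $d\ge CS^7$ follows from $d\ge\exp(Cp^{-C})$ for a suitable $C$. By Lemma 13, the initial stage succeeds with probability at least $1-\theta$.

Given this, Lemma 13 lets us couple the ordinary stages, in the order they are run, with independent Bernoulli$(1-\theta)$ variables on $\mathbb Z_{\ge0}^2$. In this coupling, every processed vertex whose variable is $1$ succeeds. Hence infinitely many vertices are assigned sites with probability at least $0.995(1-\theta)\ge0.99$.

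On that event, arbitrarily long blocking paths at time $u$ start from the finitely many sites (9). Each site has finitely many links. By König's lemma, one of the sites (9) starts an infinite blocking path. Lemma 4 now shows that the model jams almost surely.

On the same event, the car occupying that site at time $u$ never moves again. The car from the origin has made at most $u$ moves by then, so it is still behind that site. It therefore makes fewer than $N_0(u+3)\le Cp^{-C}$ moves in total. This proves both parts of Theorem 1. ∎
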